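\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\bf P}}
\def\A{{\bf A}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\Y{{\mathcal Y}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Fibers of Projections and the cost of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the least $n$ for which a given finite scheme can lie in a fiber of a general projection of a smooth $n$-fold to $\P^{n+c}$. If the scheme may vary in a family with $m$ moduli, we show that this threshold drops by at most a number $E(m)$ depending on $m$ alone. A parameter count predicts $E(m)=m$. We prove that in fact $E(1)=1$, $E(2)=3$ and $\log E(m)=m^{1/3+o(1)}$.
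\end{abstract}

\section{Introduction}

Consider a smooth projective variety $X\subset \P^r$ of dimension $n$, over an algebraically closed field $k$ of characteristic zero, and a general linear projection $\pi:X\to\P^{n+c}$ with $c\geq 1$. In this paper we ask how large $n$ must be if some fiber of $\pi$ is to contain a prescribed finite scheme, or a member of a prescribed family of finite schemes.

The basic result in the subject is Mather's theorem \cite{mather} that $\pi$ is transverse to the modular submanifolds of the multijet spaces. These include the contact orbits and the Thom-Boardman strata. Gruson and Peskine \cite{gp} showed that the multiple point loci have the expected dimension when the center of projection is a point, and Ran \cite{ran1} did so for fibers of embedding dimension at most 2. Bounds on the degree of a fiber and on related invariants appear in \cite{be1} and \cite{ran2}.

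An arbitrary family of finite schemes need not define a modular condition, and for such families the strongest result we know is due to Beheshti and Eisenbud \cite[Theorems 1.1 and 4.2]{be2}. Write $\T_Y=\Hom(\Omega_Y,\O_Y)$. They proved that if a general projection has a fiber containing a member of an $m$-dimensional family, then some member $Y$ satisfies
\begin{equation}\label{BE}
c(\deg Y-1)+\deg\T_Y\leq n+m\deg Y.
\end{equation}
Their main theorem is the case $m=0$.

Counting parameters, one expects each modulus to cost $1$ rather than $\deg Y$, so that the right side of (\ref{BE}) could be replaced by $n+m$. We will see that this is true for $m\leq 1$ and false for every $m\geq2$. Nevertheless the error is bounded independently of $Y$, $X$ and $c$.

We also replace the left side of (\ref{BE}) by the exact threshold. If $Y$ is connected of embedding dimension $d$, write $\O_Y=k[[x_1,\dots,x_d]]/I$, and let $\kappa_c(Y)$ be the least dimension of the kernel of the Jacobian matrix
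$$
(\partial f_i/\partial x_j):\O_Y^{d}\to\O_Y^{d+c},\qquad f_1,\dots,f_{d+c}\in I.
$$
Extend $\kappa_c$ additively to disjoint unions, and set
$$
\nu_c(Y)=c(\deg Y-1)+\kappa_c(Y).
$$
The kernel contains $\T_Y$, and equals $\T_Y$ when the $f_i$ generate $I$.

\begin{theorem}\label{main}
For each $m\geq0$ there is an integer $E(m)$ with the following property. Let $X\subset\P^r$ be a smooth projective variety of dimension $n$, and let $\Y\to B$ be a finite flat family over a scheme of finite type with $\dim B\leq m$. If $\pi:X\to\P^{n+c}$ is a general projection, then every member $Y$ of the family that embeds in a fiber of $\pi$ satisfies
$$
c(\deg Y-1)+\deg\T_Y\ \leq\ \nu_c(Y)\ \leq\ n+E(m).
$$
The least such integers are $E(0)=0$, $E(1)=1$, $E(2)=3$, and for $m\geq 2$ they satisfy
$$
\max\left\{\binom{m+1}{2},\ 2^{(6m)^{1/3}-1}\right\}\ \leq\ E(m)\ \leq\ \exp\big(Cm^{1/3}\log m\big),
$$
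where $C$ is an absolute constant.
\end{theorem}

The examples giving the lower bounds exist for every $c$, and they apply equally to the weaker inequality with $\deg\T_Y$. Thus no error term polynomial in $m$ is possible. We do not know whether the factor $\log m$ can be removed. For a single scheme the answer is complete:

\begin{theorem}\label{single}
Let $Y$ be a nonempty finite scheme and let $X$ be a smooth projective variety of dimension $n$. If $n<\nu_c(Y)$, then for every embedding of $X$, no fiber of a general projection to $\P^{n+c}$ contains $Y$. If $n\geq\nu_c(Y)$, and $X$ is re-embedded by a Veronese map of degree at least $2\deg Y-1$, then some fiber of a general projection contains $Y$.
\end{theorem}

For an example with one modulus, take the schemes
$$
Y_F=\Spec k[x,y,z]/\big((F)+(x,y,z)^5\big),
$$
with $F$ a nonsingular cubic form, and take $c=1$. In \cite{be2} these are shown to require $n\geq 69$. We obtain the exact value.

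\begin{corollary}\label{cubics}
If a general projection of a smooth $n$-fold to $\P^{n+1}$ has a fiber containing some $Y_F$, then $n\geq 99$. This happens for some smooth variety of dimension $99$.
\end{corollary}

The method of Mather and of \cite{be2} rests on the fact that certain first order deformations form a module, and it is enough for Theorem \ref{single}. In a family they form only a vector space. Passing to the module they generate is what introduces the factor $\deg Y$ in (\ref{BE}). We keep the vector space, and use instead that these deformations vanish on every test scheme without moduli. For curvilinear test schemes this is a form of Teissier's idealistic Bertini theorem \cite{teissier}; see \cite{gaffney} for the version for modules. Most of the work lies in the resulting isoperimetric inequality for modules of finite length, Theorem \ref{technical}. Its proof borrows an idea from Petridis's proof of Pl\"unnecke's inequality \cite{petridis}, which was carried over to vector spaces by Lecouvey \cite{lecouvey}.

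\section{Notation}

Throughout, $p=n+c$. A projection $X\to\P^p$ is given by linear forms $l_0,\dots,l_p$ with no common zero on $X$. It is \emph{general} if this sequence lies in a suitable dense open set. The dimension over $k$ of a module of finite length is also called its degree. Constants implied by $O(\ )$ are absolute.

Let $Y\subset X$ be a finite subscheme, and let $f=(f_1,\dots,f_p)$ be functions that are regular near $Y$ and vanish on $Y$. We set
$$
M(Y,f)=\coker\big(df:\T_X|_Y\to\O_Y^p\big).
$$
This module depends only on $f$ modulo $I_Y^2$.

\begin{lemma}\label{nu}
The least value of $\deg M(Y,f)$, as $f$ varies, is $\nu_c(Y)+c$.
\end{lemma}

\begin{proof}
Since $\deg M(Y,f)=c\deg Y+\dim\ker df$, we must show that the least dimension of $\ker df$ is $\kappa_c(Y)$. The germs of $f$ at different points can be chosen independently modulo $I_Y^2$, so we may assume that $Y$ is connected. Choose formal coordinates $x_1,\dots,x_d,y_1,\dots,y_{n-d}$ on $X$ in which the ideal of $Y$ is $(I,y_1,\dots,y_{n-d})$, with $I$ as in the introduction.

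The rows of $df$ are arbitrary elements of the $\O_Y$-module $dI\oplus\bigoplus_j\O_Ydy_j$. For general $f$ the $dy$-block of the last $n-d$ rows is invertible. Subtracting combinations of these rows from the others, we turn the first $d+c$ rows into elements of $dI$. Then $\ker df$ is isomorphic to the kernel of the resulting map $\O_Y^d\to\O_Y^{d+c}$, and every element of $(dI)^{d+c}$ arises in this way.
\end{proof}

\section{Measuring the Codimension of a Subspace}

Let $S$ be a polynomial ring over $k$, and let $V\subset S$ be the space of polynomials of degree at most 1. If $U$ is a vector subspace of an $S$-module $M$ of finite length, we define its \emph{boundary} to be
$$
\partial U=\dim VU-\dim U.
$$
A \emph{test algebra} is a finite local $k$-algebra whose maximal ideal $\mathfrak n$ either is principal or satisfies $\dim_k\mathfrak n^2\leq1$. An algebra of the second kind is determined by its embedding dimension and the rank of a quadratic form. So there are only countably many test algebras up to isomorphism. A nonzero quotient of a test algebra is again one.

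Let $M^\flat$ be the intersection of the kernels of the maps $M\to M\otimes_SA$, for all homomorphisms from $S$ to a test algebra $A$. We call $U$ \emph{full} if $U+M^\flat=M$. A full subspace maps onto $\bigoplus_x M/\m_x^2M$, where $x$ runs over the support of $M$, so it generates $M$. Its image in any quotient of $M$ is full, and has boundary at most $\partial U$.

The bounds in Theorem \ref{main} come from the following inequality.

\begin{theorem}\label{technical}
Let $U$ be a full subspace of an $S$-module $M$ of finite length, with $\partial U\leq m$. If $m\leq2$, then $\dim M/U\leq\binom{m+1}{2}$. If $m\geq2$, then
$$
\dim M/U\leq\exp\big(O(m^{1/3}\log m)\big).
$$
\end{theorem}

We will find a submodule of $M$ whose contribution is polynomial in $m$, and modulo which $U$ has dimension at most $m^2$. The first three lemmas deal with the submodule. The first is the adaptation of Petridis's argument.

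\begin{lemma}\label{stable}
Suppose that no subspace of $U$ of codimension at most $\partial U$ has smaller boundary than $U$. Then $\partial(V^{j+1}U)\leq\partial(V^jU)$ for all $j\geq0$.
\end{lemma}

\begin{proof}
For subspaces $Z,Z'$ we have $V(Z+Z')=VZ+VZ'$ and $V(Z\cap Z')\subset VZ\cap VZ'$, so
$$
\partial(Z+Z')+\partial(Z\cap Z')\leq\partial Z+\partial Z'.
$$
Choose a basis of $V$ whose elements act invertibly on $M$. We obtain $V^{j+1}U$ from $V^jU$ by successively adding spaces $Z'=\ell gU$, where $\ell$ is a basis element and $g$ is a product of $j$ basis elements. Let $Z\supset V^jU$ be the space reached before adding $Z'$. Then $Z\cap Z'$ contains $g(U\cap\ell U)$, so it has codimension at most $\partial U$ in $Z'$. Since $\ell g$ is an automorphism of $M$, the hypothesis gives $\partial(Z\cap Z')\geq\partial Z'$. Hence $\partial(Z+Z')\leq\partial Z$.
\end{proof}

The next lemma is a module version of a simple case of Green's restriction theorem \cite{green}.

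\begin{lemma}\label{oneform}
Let $N$ be a finitely generated graded module over a polynomial ring, generated in degree $0$. If $j\geq 1$ and $\dim N_j\leq j$, then $N_j=zN_{j-1}$ for some linear form $z$.
\end{lemma}

\begin{proof}
Suppose not. Take general linear forms $z_0,\dots,z_j$, and set $g_i=\prod_{a\neq i}z_a$. Products of $j$ linear forms span the forms of degree $j$, so for each $i$ there is an $x_i\in g_iN_0$ outside $z_iN_{j-1}$. As $x_a\in z_iN_{j-1}$ for $a\neq i$, the elements $x_0,\dots,x_j$ of $N_j$ are independent, a contradiction.
\end{proof}

Fullness prevents the boundary from staying constant for long:

\begin{lemma}\label{plateau}
Let $U\subset M$ be full. Let $U_0\subset M$ be a subspace with $\dim(U+U_0)/U_0\leq q$. Suppose that
$$
VU_0=U_0+zU_0\quad\text{for some }z\in V,\qquad \partial U_0=\partial(VU_0)=d\geq1,
$$
and that $g(z)M\subset SU_0$ for some nonzero polynomial $g\in k[t]$. Then $V^jU_0=SU_0$ for $j=\deg g+q+d-1$.
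\end{lemma}

\begin{proof}
We first lift $SU_0$ to a module of rank at most $d$ over $k[t]$. Let $\widetilde M$ be the quotient of $k[t]\otimes U_0$ by the $k[t]$-submodule generated by the elements $t\otimes u-1\otimes zu$ with $u,zu\in U_0$. Let $\widetilde M_i$ be the image of the part of degree at most $i$, and let $\epsilon:\widetilde M\to M$ be the map $t^a\otimes u\mapsto z^au$. We have $\dim\widetilde M_i\leq\dim U_0+id$, so $\widetilde M$ has rank at most $d$. Also $\epsilon(\widetilde M_i)=V^iU_0$, so by our hypothesis $\epsilon:\widetilde M_i\to V^iU_0$ is an isomorphism for $i\leq2$.

For $y\in V$ and $u\in U_0$, let $\tilde y(u)\in\widetilde M_1$ be the element corresponding to $yu$. This rule extends to a $k[t]$-linear endomorphism $\tilde y$ of $\widetilde M$, and these endomorphisms commute. Indeed, the identities to be checked lie in $\widetilde M_2$, and they hold in $M$. Thus $\widetilde M$ is an $S$-module on which $z$ acts as $t$, and $\epsilon$ is $S$-linear with image $SU_0$.

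Now suppose that there is a nonzero linear functional $\varphi$ on $SU_0$ vanishing on $V^jU_0$. For $u\in U_0$ set
$$
\psi(u)=\sum_{a\geq0}\varphi(z^au)\,t^{-a-1}\in k(t).
$$
If $u,zu\in U_0$, then $t\psi(u)-\psi(zu)=\varphi(u)=0$. So $\psi$ extends to a nonzero $k[t]$-linear map $\widetilde M\to k(t)$. For any $x\in\widetilde M$ we have $\psi(x)\equiv\sum_a\varphi(z^a\epsilon(x))t^{-a-1}$ modulo $k[t]$, and hence $\psi(\ker\epsilon)\subset k[t]$. Moreover $\deg\psi(u)\leq-j-2$ for $u\in U_0$.

We next replace $\psi$ by an eigenvector. Let $K$ be an algebraic closure of $k(t)$. The ring $S$ acts on the $K$-vector space $\Hom_{k[t]}(\widetilde M,K)$, which has dimension at most $d$. For an element $\xi$ of this space, let $|\xi|$ be the maximum of $\deg_v\xi(u)$, over all $u\in U_0$ and all extensions $\deg_v$ of the degree valuation to $K$. Since $\tilde y(U_0)\subset U_0+tU_0$, we have $|y\xi|\leq|\xi|+1$ for $y\in V$, and the same holds for each $\deg_v$ separately. Thus every eigenvalue $\eta$ of $y$ has $\deg_v\eta\leq1$ for all $v$. It is also integral over $k[t]$, because $\widetilde M$ is finitely generated.

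If $\xi\neq0$ is not an eigenvector of $y$, choose an eigenvalue $\eta$ of $y$ on the $K\otimes S$-module generated by $\xi$. Then $(y-\eta)\xi$ is nonzero and generates a smaller module. Starting from $\psi$, after at most $d-1$ such steps we reach a common eigenvector $\chi\neq0$ of all $y\in V$, with
$$
|\chi|\leq-j-2+(d-1)=-\deg g-q-2.
$$
Let $L$ be a finite extension of $k(t)$ containing the eigenvalues used and those of $\chi$, and let $\O_L$ be the integral closure of $k[t]$ in $L$. The eigenvalues of $\chi$ make $\O_L$ an $S$-algebra. The map $\chi:\widetilde M\to L$ is $S$-linear, and $\chi(\ker\epsilon)\subset\O_L$. It therefore induces a map $SU_0\to L/\O_L$. Composing with multiplication by $g(z)$, we get an $S$-linear map
$$
\theta:M\to L/\O_L.
$$

The $\O_L$-module generated by $\theta(M)$ is a direct sum of modules $\O_L/\mathfrak p^a$, and these rings are test algebras. So $\theta$ kills $M^\flat$, and
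$$
\dim\theta(M)=\dim\theta(U)\leq\dim\chi(U_0)+q.
$$
On the other hand, $\theta(M)$ contains the image of
$$
\Theta=g(t)\sum_{a=0}^{q+1}t^a\chi(U_0)\subset L.
$$
Every element of $\Theta$ has negative degree for all $v$. Such an element can lie in $\O_L$ only if it is zero, as one sees by taking its norm. Thus $\Theta$ injects into $L/\O_L$. No nonzero finite dimensional subspace of $L$ is stable under $t$, so $\dim\Theta\geq\dim\chi(U_0)+q+1$. This is a contradiction.
\end{proof}

We turn to the case in which $U$ itself is small. We use the Brian\c con-Skoda theorem in the following form \cite{ls}: if $h$ is integral over an ideal $J$ in a regular local ring of dimension $s\geq 1$, then $h^s\in J$.

\begin{lemma}\label{loewy}
Let $m\geq2$. Suppose that $M$ is supported at one point, with maximal ideal $\m$, and has a full subspace $U$ with $\dim U\leq m^2$ and $\partial U\leq m$. Then the linear forms in $\m$ that kill $M$ have codimension $s\leq2m^4$ in $V\cap\m$, and $\m^{2m^8}M=0$.
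\end{lemma}

\begin{proof}
A linear form kills $M$ if it kills $U$, so $s\leq\dim\Hom(U,VU)\leq2m^4$. Dividing $S$ by these forms, we may assume that $S$ has $s$ variables.

Let $J$ be the zeroth Fitting ideal of $M$, and let $z\in V\cap\m$. Since $\dim M/M^\flat\leq m^2$, we have $z^{m^2}M\subset M^\flat$. So for every arc $S\to k[[\tau]]$ centered at $\m$, the module $M\otimes k[[\tau]]$ is killed by $z^{m^2}$. It has at most $m^2$ generators, so $z^{m^4}\in Jk[[\tau]]$. By the valuative criterion $z^{m^4}$ is integral over $J$, and hence $z^{m^4s}\in J$. Now $J$ kills $M$, and powers of linear forms span the forms of each degree.
\end{proof}

The next lemma is proved in the manner of Cartan's characters. It uses a familiar fact: if $\ell$ has maximal rank in a vector space of linear maps, then every map $\ell'$ in that space sends $\ker\ell$ into the image of $\ell$. (Otherwise a general combination of $\ell$ and $\ell'$ has larger rank.)

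\begin{lemma}\label{cartan}
Let $N$ be a finitely generated graded module over a polynomial ring $R$, and let $d\geq0$ and $a\geq1$ be integers. There are subspaces $W\subset R_1$ and $N_0'\subset N_0$ with
$$
\dim W\leq da,\qquad \dim N_0/N_0'\leq a^{-d}\dim N_d,\qquad R_dN_0'\subset WN_{d-1}.
$$
In particular, if $N$ is generated in degree $0$, $d\geq1$ and $\dim N_d<a^d$, then $N_d=WN_{d-1}$ and $\dim N_{d+1}\leq da\dim N_d$.
\end{lemma}

\begin{proof}
For $d=0$ take $N_0'=0$. For $d\geq1$, choose $\ell_1,\dots,\ell_a\in R_1$ so that each $\ell_i$ has maximal rank as a map from degree $d-1$ to degree $d$ of $N/(\ell_1,\dots,\ell_{i-1})N$. These ranks add up to at most $\dim N_d$, so for some $i$ the rank is at most $a^{-1}\dim N_d$. Let $Z\subset N_{d-1}$ be the preimage of the kernel of this $\ell_i$. Then $\dim N_{d-1}/Z\leq a^{-1}\dim N_d$ and $R_1Z\subset(\ell_1,\dots,\ell_i)N_{d-1}$.

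By induction applied to $N/RZ$, there is a space $W'$ of at most $(d-1)a$ linear forms, and a subspace $N_0'$ of the required codimension, with $R_{d-1}N_0'\subset W'N_{d-2}+Z$. Multiply by $R_1$ and take $W=W'+\langle\ell_1,\dots,\ell_i\rangle$. Under the last hypothesis we get $N_0'=N_0$, so $N_d=WN_{d-1}$ and $N_{d+1}=WN_d$.
\end{proof}

\begin{proposition}\label{small}
Under the hypotheses of Lemma \ref{loewy}, we have $\dim M\leq\exp(O(m^{1/3}\log m))$.
\end{proposition}

\begin{proof}
Set $w=\lceil m^{1/3}\rceil$. Let $N=\bigoplus\m^dM/\m^{d+1}M$. By Lemma \ref{loewy}, this is a module over a graded polynomial ring $R$ in $s\leq2m^4$ variables. Let $U_*\subset N$ be the space of initial forms of elements of $U$. The initial forms of $VU$ include $U_*+R_1U_*$, so
\begin{equation}\label{star}
\dim U_*\leq m^2,\qquad\dim\,(U_{d+1}+R_1U_d)/U_{d+1}\leq m\quad\text{for all }d.
\end{equation}
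Condition (\ref{star}) is inherited by the image of $U_*$ in a graded quotient module, and by its intersection with a graded submodule. Since $U$ is full we have $U_1=N_1$, and so $\dim N_2/U_2\leq m$.

For a nonzero functional $\alpha$ on $N_0$, write $N_\alpha=N/R\ker\alpha$. We use the same notation for other graded modules. We claim that $U_2$ maps onto $(N_\alpha)_2$. If not, there is a nonzero functional on $N_2$ that kills $U_2$ and has the form $bx\mapsto\beta(b)\alpha(x)$, for $b\in R_2$ and $x\in N_0$. Extend it to a functional $\varphi$ on $M/\m^3M$ that kills the image of $U$. The ideal $\mathfrak a=\{b\in S\mid\varphi(bM)=0\}$ contains $\m^3$ and a hyperplane of $\m^2/\m^3$, so $S/\mathfrak a$ is a test algebra. As $\varphi$ factors through $M/\mathfrak aM$ and $U$ is full, we get $\varphi=0$. This proves the claim.

Our goal is to find $O(w)$ linear forms modulo which $N$ vanishes in degree $6w$.

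\smallskip
\emph{Step 1. Let $G$ be a graded module generated in degree $0$, with a subspace $U_*$ satisfying {\rm(\ref{star})} and $U_2=G_2$. Then $G_6=WG_5$ for some $W\subset R_1$ of dimension $O(w)$.}

Set $b_d=\dim G_d/U_d$. Lemma \ref{cartan}, applied to $G/RU_d$, gives
$$
b_{d+1}\leq d\,(b_d^{1/d}+1)\,b_d+m.
$$
From $b_2=0$ we get $b_3\leq w^3$, and then $b_d=O(w^d)$ for $d=4,5,6$. Thus $\dim G_6\leq b_6+m^2=O(w^6)$, and we apply Lemma \ref{cartan} again.

\smallskip
\emph{Step 2. Reduction to at most $w$ generators.}

Apply Lemma \ref{cartan} to $N/RU_2$, with $d=2$ and $a=w$. We obtain a space $W_1$ of at most $2w$ linear forms, and $N_0'\subset N_0$ of codimension $\rho\leq m/w^2\leq w$, such that $R_2N_0'\subset U_2+W_1N_1$. Consider the exact sequence
$$
0\to N'\to N/W_1N\to N''\to0,
$$
where $N'$ is generated by $N_0'$. The image of $U_*$ contains $N'_2$. So by Step 1 there is a space $W_2$ of dimension $O(w)$ with $N'_6=W_2N'_5$. The module $N''$ has $\rho$ generators. If $\rho=0$ the next two steps are not needed.

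\smallskip
\emph{Step 3. There is one space $W_3$ of dimension $O(w)$ such that $(N''_\alpha)_6=W_3(N''_\alpha)_5$ for all $\alpha$.}

Let $D_\alpha(i)\subset R_1^i$ be the closed set of sequences of $i$ linear forms modulo which $N''_\alpha$ is nonzero in degree 6. Since $N''_\alpha$ is a quotient of $N_\alpha$, the claim above and Step 1 show that $D_\alpha(i)\neq R_1^i$ for $i\geq i_0$, where $i_0=O(w)$ is independent of $\alpha$.

For $i\geq i_0$, let $D$ be a component of $D_\alpha(i+1)$. Forgetting any one coordinate maps $D$ into $D_\alpha(i)$. If $\codim D\leq\codim D_\alpha(i)$, then $D$ is a component of each of the $i+1$ preimages of $D_\alpha(i)$. It is then stable under arbitrary changes of each coordinate, so it is all of $R_1^{i+1}$, which is false. Thus the codimension increases strictly with $i$, and $D_\alpha(i_0+\rho)$ has codimension greater than $\rho$. The $\alpha$ vary in $\P^{\rho-1}$, so a general sequence of $i_0+\rho$ forms avoids all of these sets.

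\smallskip
\emph{Step 4. The module $G=N''/W_3N''$ vanishes in degree $6\rho$.}

We use the standard Koszul argument for linearly presented modules, treating the sextics as variables. Regard $Z=\ker(R_6\otimes G_0\to G_6)$ as a space of sections of $\O(1,1)$ on $\P^e\times\P^{\rho-1}$, where $e+1=\dim R_6$. By Step 3 these sections have no common zero, so the same is true of $e+\rho$ general ones among them.

Twist their Koszul complex by $\O(\rho,1)$. Its $i$-th term is a sum of copies of $\O(\rho-i,1-i)$. For $2\leq i\leq e+\rho$ this bundle has no cohomology: use the second factor if $i\leq\rho$, and the first if $i>\rho$. Hence $\Sym^{\rho-1}(R_6)\cdot Z=\Sym^\rho(R_6)\otimes G_0$. Mapping to $R_{6\rho}\otimes G_0$, we see that $G_{6\rho}=0$.

\smallskip
Now $W=W_1+W_2+W_3$ has dimension $O(w)$, and $N/WN$ vanishes in degrees $\geq6w$. So $N$ is spanned by the products of $N_{<6w}$ with monomials in a basis of $W$. By Lemma \ref{loewy} only monomials of degree less than $2m^8$ are needed. Therefore
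$$
\dim M=\dim N\leq(2m^8)^{\dim W}\cdot m^2(s+1)^{6w}\leq\exp(O(w\log m)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
We first treat $m\leq2$. Suppose that $VU=U+zU$ for some $z\in V$. Then the same holds for each $V^jU$, and the numbers $\partial(V^jU)$ do not increase. If $\partial(V^jU)=\partial(V^{j+1}U)=d\in\{1,2\}$, then Lemma \ref{plateau} with $U_0=V^jU$, $g=1$ and $q=0$ gives $V^{d-1}U_0=M$, which is absurd. So these numbers decrease strictly to $0$, and $\dim M/U\leq\binom{m+1}2$.

Suppose there is no such $z$. Then $\partial U=2$, and the maps $U\to VU/U$ given by elements of $V$ form a vector space of maps of rank at most 1. Their images do not lie in one line, so their kernels contain a common hyperplane $U'$; that is, $VU'\subset U$. If $VU'=U$, then $VU'=U'+zU'$ for some $z$, and so $VU=U+zU$, contrary to assumption. Otherwise $U'$ is a submodule, and $Q=M/U'$ has a full subspace of dimension 1. This subspace maps onto $\bigoplus_xQ/\m_x^2Q$, so $\dim Q=1$ and $U=M$, again a contradiction.

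Now let $m\geq2$ be arbitrary. Starting from $U$, pass repeatedly to a subspace of smaller boundary whose codimension is at most the current boundary, as long as this is possible. We end with a subspace $U'\subset U$ that satisfies the hypothesis of Lemma \ref{stable}, with
$$
\partial U'\leq m,\qquad\dim U/U'\leq m+(m-1)+\dots+1\leq m^2.
$$

Set $Q=M/SU'$. The image of $U$ in $Q$ is full and has dimension at most $m^2$. So $Q$ is supported at no more than $m^2$ points, and Lemma \ref{loewy} and Proposition \ref{small} apply at each of them. It follows that $\dim Q\leq\exp(O(m^{1/3}\log m))$. It also follows that for each $z\in V$ there is a nonzero polynomial $g$ of degree at most $2m^{10}$ with $g(z)Q=0$.

By Lemma \ref{stable}, the numbers $h_j=\dim V^jU'/V^{j-1}U'$ satisfy $m\geq h_1\geq h_2\geq\cdots$. Lemma \ref{oneform}, applied to $\bigoplus_jV^jU'/V^{j-1}U'$ over $\Sym(V/k)$, gives a $z\in V$ with $V^{j+1}U'=V^jU'+zV^jU'$ for $j=m-1$, and hence for all $j\geq m-1$. There is an $e$ with $m-1\leq e\leq2m-1$ and $h_{e+1}=h_{e+2}$. If this common value is zero, then $V^eU'=SU'$. If not, we apply Lemma \ref{plateau} with $U_0=V^eU'$ and $q=m^2$. In either case $SU'=V^jU'$ for some $j\leq3m^{10}$. Thus
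$$
\dim M/U\leq\dim Q+\dim SU'/U'\leq\dim Q+3m^{11}.\qedhere
$$
\end{proof}

\subsection{A Problem}
Can the bound in Theorem \ref{technical} be improved to $\exp(O(m^{1/3}))$? By the examples of Section \ref{cones}, this would determine $\log E(m)$ up to a constant factor. In our proof the logarithm enters in the final count of Proposition \ref{small}, where the number of variables and the order of nilpotence are known only to be polynomial in $m$.

\section{General Projections Whose Fibers Contain Members of a Family}

We now deduce the upper bounds of Theorem \ref{main} by finding a full subspace of small boundary in $M(Y,f)$.

\begin{theorem}\label{upper}
Let $E$ be an integer such that $\dim M/U\leq E$ whenever $U$ is a full subspace of a module $M$ with $\partial U\leq m$. Let $X$ and $\Y\to B$ be as in Theorem \ref{main}. For a general projection $\pi:X\to\P^{n+c}$, every member $Y$ that embeds in a fiber of $\pi$ satisfies $\nu_c(Y)\leq n+E$.
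\end{theorem}

\begin{proof}
Consider the quadruples $(l,y,b,\iota)$, where $l=(l_0,\dots,l_p)$ defines a projection $\pi_l$, $y\in\P^p$, $b\in B$, and $\iota$ is a closed immersion of $\Y_b$ into $\pi_l^{-1}(y)$ for which the cokernel of $d\pi_l$ on $\Y_b$ has degree greater than $p+E$. The scheme $\Hom_B(\Y,X\times B)$ is of finite type \cite[I.1.10]{kollar}, and the degree of a cokernel is semicontinuous. So these quadruples form an algebraic set of finite type. By Lemma \ref{nu}, it suffices to show that this set does not dominate the space of sequences $l$. For this we may assume that $k$ is uncountable.

Suppose that some component dominates. It is preserved by the connected group $\GL_{p+1}$, so $y_0\neq0$ on a dense open subset of it. Fix a general $l_0$, let $S$ be the coordinate ring of $\A^r=\{l_0\neq0\}$, and let $V\subset S$ be as in Section 3. There is then a smooth irreducible variety $H$ of quadruples with this $l_0$ and with $y_0=1$, such that the map
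$$
f=(l_1/l_0-y_1,\dots,l_p/l_0-y_p):H\to V^p
$$
induces a dominant map $H\to(V/k)^p$.

Let $h\in H$ be very general, let $Y\subset X\cap\A^r$ be the corresponding subscheme, and set $M=M(Y,f(h))$. Denote by $U\subset M$ the image of $k^p$, so that $VU$ is the image of $V^p$. Denote by $T\subset M$ the image of the composition $T_{H,h}\to V^p\to M$. By generic smoothness $T_{H,h}$ maps onto $(V/k)^p$, so
\begin{equation}\label{key}
VU\subset U+T.
\end{equation}

Let $\eta\in T_{H,h}$ have image $\dot f\in V^p$, and let $\Y_\eta$ be the induced family over $k[\varepsilon]/(\varepsilon^2)$. We will make two uses of the following observation:

\smallskip
\emph{If a morphism $\gamma:D\to Y$ from a finite scheme extends to a morphism $D\times\Spec k[\varepsilon]/(\varepsilon^2)\to\Y_\eta$ over $k[\varepsilon]/(\varepsilon^2)$, then $\dot f$ maps to zero in $M\otimes_{\O_Y}\O_D$.}
\smallskip

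\noindent
Indeed, composing with the embedding of $\Y_\eta$ gives a first order deformation of $D\to X$, that is, a section $v$ of $\gamma^*\T_X$. The functions $f(h)+\varepsilon\dot f$ vanish on this deformation, so $\gamma^*\dot f+df(v)=0$.

First, if $\eta$ maps to zero in the tangent space of $B$, then $\Y_\eta$ is the trivial family and we may take $D=Y$. So such an $\eta$ maps to zero in $M$. The differential of $H\to B$ has rank at most $m$ at $h$, and therefore $\dim T\leq m$. By (\ref{key}), $\partial U\leq m$.

Second, let $D$ be the spectrum of a test algebra. The morphisms from $D$ to the members of the family over $H$ form a closed subscheme of $\Hom(D,X)\times H$. Partition its underlying set into finitely many smooth varieties. Over a dense open subset of $H$, each of them is smooth over $H$. There are only countably many $D$, so we may assume that $h$ lies in all of these open sets. Then every $\gamma:D\to Y$ extends along every $\eta$, and $T$ maps to zero in $M\otimes_{\O_Y}\O_D$. Since nonzero quotients of test algebras are test algebras, this says that $T\subset M^\flat$.

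By (\ref{key}), the space $U+M^\flat$ is a submodule. It contains the generators of $M$, so $U$ is full. Thus $\deg M\leq\dim U+E\leq p+E$, contrary to the choice of $H$.
\end{proof}

Formula (\ref{key}) also shows that $M=U+\O_YT$. So the error is never more than $m\deg Y$, which recovers (\ref{BE}) with $\nu_c(Y)$ on the left.

\begin{proof}[Proof of Theorem \ref{single}]
The first assertion is the case $m=0$ of Theorems \ref{technical} and \ref{upper}.

Suppose that $n\geq\nu_c(Y)$. Then $n\geq\deg Y-1$, so there is a closed immersion $\iota:Y\to X$. Fix any linear form $l_0$ that vanishes at no point of $Y$, define $V$ as above, and set $X^\circ=X\cap\{l_0\neq0\}$. The ideal $I_Y^2$ contains a product of $2\deg Y$ maximal ideals, so our hypothesis on the embedding implies that $V\to\O_X/I_Y^2$ is surjective.

By Lemma \ref{nu} there is an $f\in(I_Y/I_Y^2)^p$ with $\deg M(Y,f)\leq p$. A general $p\times p$ matrix $\gamma$ over $\O_Y$ is invertible, and the images of its columns span $M(Y,f)$ over $k$. Replacing $f$ by $\gamma^{-1}f$, we may therefore assume that
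$$
k^p+df(\T_X|_Y)=\O_Y^p.
$$
Lift $f$ to $V^p$. The displayed equality says that the map of smooth varieties
$$
\Hom(Y,X^\circ)\times V^p\to\O_Y^p\times(V/k)^p,\qquad(\iota',f')\mapsto(f'\circ\iota',\ f'\bmod k^p),
$$
is smooth at $(\iota,f)$. So the pairs with $\iota'$ a closed immersion and $f'\circ\iota'=0$ dominate $(V/k)^p$. Thus for general $l_1,\dots,l_p$, some fiber of $\pi_l$ contains $Y$. This is a constructible condition on $l$, and $l_0$ was allowed to be general, so it holds for general $l$.
\end{proof}

\section{Truncated Cones}\label{cones}

The lower bounds come from varieties that lie on a hypersurface of low degree $e$. If a linear section of the hypersurface has a point of multiplicity $e$, then it is automatically a cone. The terms of higher order, which a parameter count requires us to cancel, are absent from the start.

Fix $s\geq2$, $e\geq3$ and $\lambda\geq s(e-2)+2$. Let $R=k[x_1,\dots,x_s]$, with irrelevant ideal $\m$. For a nonzero form $F\in R_e$ set
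$$
Y_F=\Spec R/\big((F)+\m^\lambda\big).
$$
Its degree $\delta$ does not depend on $F$. Let $B$ be the space of nonsingular forms
$$
x_1^e+\dots+x_s^e+\sum_\mu b_\mu x^\mu,
$$
where $x^\mu$ runs over the monomials of degree $e$ with all exponents at most $e-2$. These monomials span a complement to the tangent space of the $\GL_s$-orbit of $\sum x_i^e$. So a general form of degree $e$ is equivalent to one in $B$.

\begin{theorem}\label{lower}
For every $c\geq1$ there is a smooth complete intersection $X$ of dimension
$$
n=\binom{s+e-1}{s}+(s+c-1)\delta-s-c
$$
whose general projection to $\P^{n+c}$ has a fiber containing $Y_F$ for some $F\in B$. For every nonsingular $F$,
\begin{equation}\label{excess}
c(\deg Y_F-1)+\deg\T_{Y_F}=n+(e-1)^s-\binom{s+e-1}{s}+s.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y=Y_F$ with $F$ nonsingular, and let $J$ be the Jacobian ideal of $F$. It is a complete intersection of colength $(e-1)^s$ and socle degree $s(e-2)$. Thus $\m J$ contains $\m^\lambda$, and it contains $F$ by Euler's formula. In characteristic zero a derivation of $\O_Y$ preserves the maximal ideal, so there is an exact sequence
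$$
0\to\T_Y\to(\m\O_Y)^s\xrightarrow{\ dF\ }\O_Y\to R/\m J\to0.
$$
The last term has degree $(e-1)^s+s$. Hence
\begin{equation}\label{tangent}
\deg\T_Y=(s-1)\delta+(e-1)^s,
\end{equation}
and (\ref{excess}) follows.

Set $r=s+p$, and take affine coordinates $x_1,\dots,x_s,y_1,\dots,y_p$ on $\P^r$. Let $\Sigma_0$ be the center of the projection to the $y$-coordinates. Consider sequences ${\bf G}=(G,G_1,\dots,G_{s+c-1})$ of polynomials with $\deg G\leq e$ and $\deg G_i\leq\lambda$. A general ${\bf G}$ defines a smooth complete intersection $X\subset\P^r$ of dimension $n$ that misses $\Sigma_0$.

Let $F(x)$ be the part of $G(x,0)$ of degree $e$, and assume that $F\neq0$. For $(a,b)\in\A^s\times\A^p$ set
$$
\Phi_{\bf G}(a,b)=\big(G(a+x,b)-F(x),\ G_1(a+x,b),\dots,G_{s+c-1}(a+x,b)\big),
$$
viewed as an element of $R_{<e}\oplus\O_{Y_F}^{s+c-1}$. As ${\bf G}$ varies these spaces form a vector bundle, and by our choice of $n$ its rank is $r$. If $\Phi_{\bf G}(a,b)=0$, then the fiber of $X$ over $b$ contains a translate of $Y_F$.

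Fix a nonsingular $F$. The $s$ vectors $(\partial F/\partial x_i,0,\dots,0)$ are independent. Complete them to a basis by vectors $(g_j,g_{1j},\dots,g_{s+c-1,j})$, for $1\leq j\leq p$, represented by polynomials with $\deg g_j<e$ and $\deg g_{ij}<\lambda$. Take
$$
G=F+\sum_jy_jg_j,\qquad G_i=\sum_jy_jg_{ij}.
$$
Then $\Phi_{\bf G}(0,0)=0$, and the differential of $\Phi_{\bf G}$ at $(0,0)$ is an isomorphism. So the zero scheme of $\Phi$ is \'etale over the space of sequences ${\bf G}$ near this point, and therefore dominates that space.

Thus for general ${\bf G}$ the projection from $\Sigma_0$ has a fiber containing $Y_F$ with $F$ general, and so containing a member of the family over $B$. The pairs $({\bf G},\Sigma)$ with this property form a constructible set. It is invariant under the automorphisms of $\P^r$, and it is dense in the fiber over $\Sigma_0$. It is therefore dense, so for general ${\bf G}$ it contains $({\bf G},\Sigma)$ for general $\Sigma$.
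\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds follow from Theorems \ref{technical} and \ref{upper}. For the lower bounds we use Theorem \ref{lower}.

With $s=2$ and $e=m+3$ we have $\dim B=m$, and the right side of (\ref{excess}) is $n+\binom{m+1}2$. So $E(m)\geq\binom{m+1}{2}$ for all $m\geq0$. This gives the values of $E(0)$, $E(1)$ and $E(2)$.

With $e=3$ we have $\dim B=\binom s3$, and the right side of (\ref{excess}) is $n+2^s-1-s-\binom s2$. This is at least $n+2^{s-1}$ when $s\geq5$. Given $m\geq10$, let $s$ be the largest integer with $\binom s3\leq m$. Then $s\geq5$ and $s^3>6m$, so $E(m)\geq2^{(6m)^{1/3}-1}$. For $2\leq m\leq9$ this number is smaller than $\binom{m+1}2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cubics}]
Here $s=e=3$ and $\lambda=5$, so $\delta=31$, and $\deg\T_{Y_F}=70$ by (\ref{tangent}). Every nonsingular cubic form is equivalent to a member of the Hesse pencil, so Theorem \ref{main} applies with $m=1$ and gives $30+70\leq n+1$. Theorem \ref{lower} with $c=1$ provides an example of dimension $10+93-4=99$.
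\end{proof}

\end{document}
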